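\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\La}{\Lambda}
\newcommand{\Lao}{\Lambda_0}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\emph{Proof}: }{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\title{Factorial Bounds for Renormalized Yang-Mills-Higgs Theories
with Flow Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
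\maketitle

\begin{abstract}
We prove that four-dimensional Euclidean gauge theories with a compact
semisimple gauge group, massive scalar and Dirac matter, and any pattern
of symmetry breaking can be renormalized so that the Slavnov-Taylor
identities hold and the $l$-loop Schwinger functions grow at most like
$K^l\,l!\,$. The Borel transform of the loop expansion therefore exists in
a disc, which depends neither on the number of external legs nor on their
momenta. If some gauge fields remain massless, the momenta are taken
nonexceptional. The result covers the $SU(2)$ Higgs model renormalized by
Kopper and M\"uller, pure Yang-Mills theory and QCD. The earlier
renormalizability proofs for these theories do not control the dependence
on the loop order.
\end{abstract}

\section{Introduction}

The flow equations (FE) of the renormalization group reduce perturbative
renormalizability to an induction on dimensional estimates [P], [KKS],
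[M]. In a gauge theory the momentum cutoff breaks the BRS symmetry [BRS],
and the renormalization conditions must be tuned so that the
Slavnov-Taylor identities (STI) reappear in the limit. Kopper and M\"uller
[KM] treated the $SU(2)$ model with one Higgs doublet. Their theorem says
that at each loop order the Schwinger functions converge and obey the STI
and the antighost equation. Massless Yang-Mills theory was subsequently
treated by Fr\"ob, Holland and Hollands [FHH], with arbitrary composite
operators, and for $SU(2)$ by Efremov, Guida and Kopper [EGK], with
physical renormalization conditions. Costello [C] constructed its
Wilsonian effective action. All these results concern an arbitrary but
fixed loop order $l$, and the growth of the constants with $l$ is left
undetermined.

For theories without nonabelian gauge fields more is known. De Calan and
Rivasseau [CR] proved that the coefficients of massive $\vp^4_4$ theory
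grow at most factorially, so that the Borel transform exists near the
origin. This was extended to massless $\vp^4_4$ in [CPR] and to QED in
[FHRW]. Proofs for $\vp_4^4$ by FE are due to Keller [Ke] and, with sharp
momentum dependence, to Kopper [Ko]. For nonabelian theories the local
existence of the Borel transform underlies the discussion of renormalons
initiated in [tH], but we know of no proof, even for the model of [KM].

We give such a proof. The gauge group is any compact semisimple group, the
matter consists of scalar and Dirac fields in arbitrary representations,
and the symmetry may be broken completely, partly or not at all. The
physical matter fields are assumed massive. We construct counterterms for
which the connected amputated Schwinger functions (CAS) converge, satisfy
the STI and the antighost equation, and obey
\[
 |\cL_{l}(p_1,\dots,p_k)|\ \le\ C(p_1,\dots,p_k)\ K^l\,l!
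\]
at nonexceptional momenta, with $K$ independent of $k$ and of the momenta.
If the symmetry is completely broken, as in [KM], all momenta are allowed,
and we may take $C=k!\,K^kP^{5k}$ with $P=\max(1,|p_i|)$. In that case we
also obtain a rate of convergence in the ultraviolet cutoff which is
explicit in $l$ and $k$. The precise statement is Theorem~\ref{main} in
Section 5.4.

The main obstacle is that the renormalization conditions are not free.
Those of order $l$ are dictated by the STI in terms of Schwinger functions
of lower order, which are themselves factorially large. An estimate which
passes from conditions of size $K^ll!$ to Schwinger functions of size
$(K')^ll!$ with $K'>K$ can therefore not be iterated. We measure the
$n$-point function of order $l$ at scale $\La$ against the weight
$(n+2l+\frac12|\log\La|)^l$. The FE then become a quadratic recursion
whose coefficients do not depend on $l$ and $n$. The violation of the STI
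is bounded by the right hand side of the same recursion, and the argument
closes. For the massless fields we use the restored identity at scale
$\La$ to bound the only term which could obstruct the limit $\La\to0$.

Several ingredients are taken from earlier work. Cutoffs of compact
support and supremum norms over momenta of order $\La$ go back to [P]. The
sources for the BRS variations and the master equation are those of [Z],
[BV]. The scale dependent master equation and its solution through a
consistency condition are found, in various forms, in [B], [C], [FHH],
[IIM]. We derive what we need of this, since we have to follow the
constants. The only result used without proof is the classification of
anomaly candidates [BBH1], [BBH2].

We do not claim Borel summability or a lower bound on the coefficients.
Abelian factors of the gauge group and chiral fermions are not treated,
although the unbroken subgroup may have abelian factors. Our momentum
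dependence at fixed order is cruder than that of [Ko], [FHH], [EGK], and
the only composite operators we insert are the BRS variations.

Section 2 describes the models. In Section 3 we bound the CAS for
arbitrary renormalization conditions. In Section 4 we locate and estimate
the violation of the STI. In Section 5 we fix the renormalization
conditions, remove the infrared cutoff and prove the theorem. Two
elementary computations are deferred to the appendices.

\section{The classical action}

All dimensionful quantities are measured in a fixed unit of mass. Let $G$
be a compact semisimple Lie group. Its Lie algebra $\fg$ carries an
invariant scalar product, whose normalization on the simple factors
encodes the gauge couplings. Let $E$ be a real orthogonal and $E'$ a
unitary representation of $G$, both of finite dimension, possibly zero.
Let $V$ be an invariant polynomial of degree $\le4$ on $E$, and $\cM$ an
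equivariant affine map from $E$ to the hermitian operators on $E'$. We
expand around a point $v\in E$ with $V(v)=0$, $V'(v)=0$, and assume
\begin{equation}\label{hyp}
 V''(v)\ge0\,,\qquad \ker V''(v)=\fg\, v\,,\qquad
 \cM(v)\ \mbox{is invertible}\,.
\end{equation}
With $F_{\mu\nu}=\pa_\mu A_\nu-\pa_\nu A_\mu+[A_\mu,A_\nu]$ and
$\nabla_\mu=\pa_\mu+A_\mu$, the invariant action is
\[
 S_{\rm inv}=\int dx\,\Big\{\tfrac14|F_{\mu\nu}|^2
 +\tfrac12|\nabla_\mu(v+h)|^2+V(v+h)
 +\bar\psi\big(\gamma_\mu\nabla_\mu+\cM(v+h)\big)\psi\Big\}\,.
\]
Define $T:\fg\to E$ by $T\xi=\xi v$. The unbroken subalgebra is
$\fg_0=\ker T$, and $m^2=T^\top T$ is the mass matrix of the gauge field.
The model of [KM] has $G=SU(2)$, $E=\mathbb C^2\cong\mathbb R^4$, $E'=0$,
$V(\phi)=\lambda(|\phi|^2-|v|^2)^2$ and $\fg_0=0$. The choice $E=0$ gives
pure Yang-Mills theory or QCD with massive quarks.

The BRS variation is the odd derivation
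\[
 sA_\mu=\pa_\mu c+[A_\mu,c]\,,\qquad sc=-\tfrac12[c,c]\,,\qquad
 sX=-c\cdot X\quad(X=v+h,\ \psi,\ \bar\psi)\,,
\]
where the ghost $c$ acts in the respective representation. For each field
$\Phi\in\{A,h,\psi,\bar\psi,c\}$ we introduce a source $\Phi^*$ of
opposite statistics, and we put
\[
 S=S_{\rm inv}+\sum_\Phi\lb\Phi^*,s\Phi\rb=S_0+I\,.
\]
Here $S_0$ is quadratic in the fields and sources, and $I$ contains the
cubic and quartic terms. We assign dimensions $d$ and ghost numbers as
follows:
\[
\begin{array}{l|cccccc}
 & A,\,h & \psi,\,\bar\psi & c & A^*,\,h^* & \psi^*,\,\bar\psi^* & c^*\\
 \hline
 d & 1 & 3/2 & 1 & 2 & 3/2 & 2\\
 \mbox{ghost number} & 0 & 0 & 1 & -1 & -1 & -2
\end{array}
\]
A derivative has dimension 1. The $\fg_0$-components of $A,c,A^*,c^*$ are
called \emph{light}. Their $\fg_0^\perp$-components and all other
variables are called \emph{heavy}.

We write $\de_\Phi$ for left functional derivatives. For even $F$ let
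\begin{equation}\label{br}
 \{F,F'\}=\sum_\Phi\Big(\lb\de_{\Phi^*}F,\de_\Phi F'\rb
 +\lb\de_\Phi F,\de_{\Phi^*}F'\rb\Big)\,.
\end{equation}
Gauge invariance and $s^2=0$ give $\{S,S\}=0$. Hence the odd derivations
$\cS=\{S,\cdot\}$ and $Q=\{S_0,\cdot\}$ have square zero. With
$\vp=(A,h)$ we have
\[
 S_0=\tfrac12\lb\vp,H\vp\rb+\lb\bar\psi,\tilde N\psi\rb+\lb\vp^*,Rc\rb\,,
 \quad Rc=(\pa c,-Tc)\,,\quad \tilde N=\gamma_\mu\pa_\mu+\cM(v)\,,
\]
where $H$ is the bosonic Hessian of $S_{\rm inv}$, and $HR=0$.

We use the 't~Hooft gauge with parameter $\alpha>0$. Put
\begin{equation}\label{gf}
 f\vp=\pa_\mu A_\mu+\alpha T^\top h\,,\qquad N=-fR=-\pa^2+\alpha m^2\,,
 \qquad C=(H+\alpha^{-1}f^\top f)^{-1}\,.
\end{equation}
The gauge fixed action is obtained from $S$ by adding
$\frac1{2\alpha}\lb f\vp,f\vp\rb$ and substituting
\begin{equation}\label{sub}
 \vp^*\ \longrightarrow\ \vp^*+f^\top\bar c\,.
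\end{equation}
The propagator $C$ has no mixed entries, and
\[
 C^{AA}_{\mu\nu}(p)=\frac1{p^2+m^2}
 \Big(\de_{\mu\nu}-\frac{(1-\alpha)\,p_\mu p_\nu}{p^2+\alpha m^2}\Big),
 \qquad C^{hh}(p)=\frac1{p^2+V''(v)+\alpha TT^\top}\,.
\]
None of the operators $H,R,f,N,\tilde N,C$ mixes light and heavy
variables. By (\ref{hyp}) the heavy blocks of $C$, $N^{-1}$ and
$\tilde N^{-1}$ are smooth at $p=0$.

The action $S$ is invariant under translations and under the double cover
${\rm Pin}(4)$ of $O(4)$. A reflection of $x_\mu$ acts on $\psi$ by
$\gamma_\mu\gamma_5$, and the sources transform dually to the fields.
From now on all functionals are understood to have these symmetries and no
field independent term. Each of their monomials then contains an even
number of spinors and has integer dimension. We denote by $\cR$ the space
of integrated local polynomials of ghost number 0 and dimension $\le4$,
and by $\cR'$ the corresponding space with ghost number 1 and dimension
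$\le5$. Both have finite dimension, and we fix norms $|\cdot|$ on them.
Note that $I\in\cR$ and $\cS\cR\subset\cR'$.

\section{Bounds without Slavnov-Taylor identities}

\subsection{The flow equations}

Let $\theta:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to 1 on
$[0,1]$ and to 0 on $[2,\infty)$. Our cutoff is the Fourier multiplier
\begin{equation}\label{cut}
 \si_\La(p)=\begin{cases}\theta(|p|/\La)&\mbox{on light variables,}\\
 \theta(|p|/\La)\,\theta(1/\La)&\mbox{on heavy variables.}\end{cases}
\end{equation}
Thus the heavy fields are integrated out completely at $\La=\frac12$. For
a multiplier $\chi$ which is an even scalar function on each of the two
blocks we set
\begin{equation}\label{lap}
\begin{split}
 D_\chi&=\tfrac12\lb\de_\vp,\chi C\,\de_\vp\rb
 +\lb\de_c,\chi N^{-1}f\,\de_{\vp^*}\rb
 -\lb\de_\psi,\chi\tilde N^{-1}\de_{\bar\psi}\rb\,,\\
 \Delta_\chi&=\sum_\Phi\lb\de_\Phi,\chi\,\de_{\Phi^*}\rb\,.
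\end{split}
\end{equation}
For $\Lao\ge2$ and $0<\La\le\Lao$, the generating functional
$L^{\La,\Lao}=\sum_{l\ge0}\hbar^lL_l^{\La,\Lao}$ of the CAS is defined by
\begin{equation}\label{def}
 \exp\big(-L^{\La,\Lao}/\hbar\big)={\rm const}\cdot
 \exp\big(\hbar D_{\si_{\Lao}-\si_\La}\big)
 \exp\big(-L^{\Lao,\Lao}/\hbar\big)\,,
\end{equation}
with $L_0^{\Lao,\Lao}=I$ and counterterms $L_l^{\Lao,\Lao}\in\cR$ for
$l\ge1$.

The dependence on the antighost is recovered by the substitution
(\ref{sub}). After this substitution the \emph{antighost equation}
\begin{equation}\label{age}
 \de_{\bar c}L=f\,\de_{\vp^*}L
\end{equation}
holds identically. The middle term of $D_\chi$ then acts as
$\lb\de_c,\chi N^{-1}\de_{\bar c}\rb$, so that (\ref{def}) is the usual
convolution with the regularized Gaussian measure of the gauge fixed
theory. We therefore need not carry $\bar c$ along.

A dot denotes $\La\pa_\La$. We abbreviate $D=D_{\dot\si_\La}$ and define
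$\cB$ by $D(FF')=(DF)F'+F\,DF'+\cB(F,F')$. Differentiating (\ref{def})
gives the FE
\begin{equation}\label{fe}
 \dot L_l=-DL_{l-1}+\frac12\sum_{l_1+l_2=l}\cB(L_{l_1},L_{l_2})\,,
 \qquad L_{-1}=0\,.
\end{equation}
We read it as a system for the momentum space kernels in infinite volume.
If $\Psi_\tau$ runs through the finitely many components of the fields and
sources, the kernels of a functional are given by
\[
 F=\sum_{n\ge1}\frac1{n!}\sum_{\tau=(\tau_1,\dots,\tau_n)}
 \int\prod_i\frac{d^4p_i}{(2\pi)^4}\ (2\pi)^4\de\Big(\sum_ip_i\Big)
 F_\tau(p)\,\Psi_{\tau_1}(p_1)\cdots\Psi_{\tau_n}(p_n)\,.
\]
They are graded symmetric functions on the hyperplane $\sum_ip_i=0$. We
put $d(\tau)=\sum_id(\tau_i)\ge n$. The symbol $\pa^w$ stands for any
product of $w$ tangential derivatives
$\pa/\pa p_{i\mu}-\pa/\pa p_{j\mu}$.

The functional $L_0$ has no kernels with $n\le2$. Hence the right hand
side of (\ref{fe}) contains only kernels with a smaller value of $n+3l$
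than the left hand side. All loop integrals extend over compact sets, and
by induction all kernels are smooth. Let
\[
 U_\La=\Big\{p\,:\ \sum_ip_i=0\,,\ \ \sum_i|p_i|<\La\Big\}\,.
\]
For $\La\notin(\frac12,1)$ the function $\dot\si_\La(q)$ vanishes when
$|q|\le\La$. Therefore
\begin{equation}\label{van}
 \cB(F,F')=0\quad\mbox{on }U_\La\,,\qquad\mbox{if }\La\notin(\tfrac12,1)\,.
\end{equation}

The \emph{renormalization conditions} prescribe the Taylor polynomials of
degree $4-d(\tau)$ of the kernels $L^{1,\Lao}_{l,\tau}$ at $p=0$. These
form an element $r_l\in\cR$, which we take independent of $\Lao$. By
(\ref{van}), for $\La\ge1$ the difference
$L_l^{\La,\Lao}-L_l^{\Lao,\Lao}$ is determined on $U_\La$ by $L_{l-1}$. So
every sequence $(r_l)_{l\ge1}$ is realized by a unique choice of
counterterms. Moreover, for $\La\ge1$,
\begin{equation}\label{loc}
 \mbox{on }U_\La:\qquad L_0^{\La,\Lao}=I\,,\qquad
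 L_l^{\La,\Lao}-r_l\ \mbox{ is independent of }r_j,\ j\ge l\,.
\end{equation}

\subsection{Norms and weights}

Fix an integer $W\ge5$. The sign $\lesssim$ means an inequality up to a
factor which depends only on the model, on $\alpha$, on $\theta$ and on
$W$. In particular the factor is independent of the loop order, the number
of legs, the cutoffs and the $r_l$. We define
\begin{equation}\label{norm}
 |F|_{n,\La}=\frac1{n!}\ \max_{\tau,\ w\le W}\ \sup_{|p_i|\le2\La}\
 \La^{d(\tau)+w-4}\,|\pa^wF_\tau(p)|\,,
\end{equation}
where $\tau$ has $n$ entries. \emph{For $\La<\frac12$ only light entries
are admitted.} We call $\pa^wF_\tau$ a component of dimension $d(\tau)+w$.
We abbreviate $\Delta=\Delta_{\si_\La}$, and $\{\cdot,\cdot\}_\La$ is the
bracket (\ref{br}) with $\si_\La$ inserted in both pairings.

\begin{lemma}\label{ops}
For all $\La>0$,
\begin{align*}
 |DF|_{n,\La}+\La^{-1}|\Delta F|_{n,\La}
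 &\ \lesssim\ (n+2)^2\,|F|_{n+2,\La}\,,\\
 |\cB(F,F')|_{n,\La}+\La^{-1}|\{F,F'\}_\La|_{n,\La}
 &\ \lesssim\sum_{n_1+n_2=n+2}n_1n_2\,|F|_{n_1,\La}\,|F'|_{n_2,\La}\,.
\end{align*}
For $\La\ge1$ we also have $|QF|_{n,\La}\lesssim n\La\,|F|_{n,\La}$.
\end{lemma}

\begin{proof}
The line in $D$ which joins variables of dimensions $d$ and $d'$ is
supported in $|q|\le2\La$, and its derivatives of order $w\le W$ are
$\lesssim\La^{d+d'-4-w}$. For $\La\ge1$ this follows from the explicit
propagators, since then $|q|\ge\La$ on the support. For
$\frac12\le\La\le1$ it follows by compactness. For $\La<\frac12$ only
light lines remain, and their propagators are homogeneous of degree
$d+d'-4$. The line $\La^{-1}\si_\La$ obeys the same bounds, because
$d(\Phi)+d(\Phi^*)=3$.

A loop integral adds a factor $\lesssim\La^4$, and the normalization in
(\ref{norm}) a factor $(n+2)(n+1)$. This gives the first bound. In a
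bilinear term there are $n!/((n_1-1)!\,(n_2-1)!)$ ways to distribute the
legs, which gives the factor $n_1n_2$. A derivative
$\pa/\pa p_{i\mu}-\pa/\pa p_{j\mu}$ acts on a single kernel if $i$ and $j$
both belong to it. Otherwise it produces three terms, in which it acts on
the line, or on one of the kernels as a derivative of the same type
involving the contracted leg. So there are at most $3^W$ terms, and all
their arguments have modulus $\le2\La$. Finally, $Q$ replaces one of the
$n$ variables by a linear differential expression whose dimension is
larger by at most 1.
\end{proof}

Our weights are
\begin{equation}\label{om}
 \om_{l,n}(\La)=(n+2l+t)^l\,,\qquad t=\tfrac12|\log\La|\,.
\end{equation}
We shall also use the \emph{frozen} weights, in which $t$ is replaced by
the constant $t_0=\frac12\log\Lao$. They dominate (\ref{om}) on
$[\frac12,\Lao]$. Both kinds satisfy
\begin{equation}\label{w}
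 |\dot\om_{l,n}|\le\tfrac14\,\om_{l,n}\,,\qquad
 \om_{l-1,n+2}=\frac{\om_{l,n}}{n+2l+t}\,,\qquad
 \om_{l_1,n_1}\,\om_{l_2,n_2}\le\om_{l_1+l_2,\,n_1+n_2-2}\,.
\end{equation}
The last inequality requires $n_i+2l_i\ge2$, which holds for all
nonvanishing CAS.

Let $F^\La$ be given on an interval $J$ with largest element $\La_1$, and
let $\eps\in\{0,1\}$. Call a component \emph{relevant} if its dimension is
$\le4+\eps$, and \emph{irrelevant} otherwise. For fixed $l,n$ put
\[
 [F]=\sup_{\La\in J}\ \frac{|F^\La|_{n,\La}}{\La^\eps\,\om_{l,n}(\La)}\,.
\]
Let $[F]^{\rm rel}$ be the same supremum restricted to relevant components
at $p=0$. Let $[F]^{\rm irr}$ be its restriction to irrelevant components
at $\La=\La_1$.

\begin{lemma}\label{int}
$\ n[F]\ \lesssim\ [F]^{\rm rel}+n[F]^{\rm irr}+[\dot F]\,$.
\end{lemma}

\begin{proof}
For an irrelevant component, $\kappa=d(\tau)+w-4-\eps\ge\max(1,n-5)$. We
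integrate down from $\La_1$, noting that the momentum domain in
(\ref{norm}) grows with $\La$. By the first inequality of (\ref{w}), the
contribution of this component to $[F]$ is at most
\[
 [F]^{\rm irr}+[\dot F]\,\sup_\La\int_\La^{\La_1}
 \Big(\frac{\La}{\La'}\Big)^{\kappa-\frac14}\frac{d\La'}{\La'}
 \ \le\ [F]^{\rm irr}+\frac8n\,[\dot F]\,.
\]
Relevant components occur only for $n\le5$. For these we descend from
$w=5+\eps-d(\tau)\le W$ with the aid of
\[
 \pa^wF_\tau(p)=\pa^wF_\tau(0)+\sum_{i<n,\ \mu}p_{i\mu}\int_0^1d\lambda\
 \Big(\Big(\frac\pa{\pa p_{i\mu}}-\frac\pa{\pa p_{n\mu}}\Big)
 \pa^wF_\tau\Big)(\lambda p)\,.
\]
Since $|p_i|\le2\La$, each of the at most five steps costs a fixed factor.
\end{proof}

These two lemmas turn the FE into inequalities between arrays
$a=(a_{l,n})_{l,n\ge0}$ with entries in $[0,\infty]$. Entries which are
not specified are zero. We write
\[
 a^+_{l,n}=a_{l-1,n+2}\,,\qquad
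 (a*e)_{l,n}=\sum_{\substack{l_1+l_2=l,\ n_1+n_2=n+2\\ n_1,n_2\ge1}}
 a_{l_1,n_1}\,e_{l_2,n_2}\,,\qquad
 \|a\|_\rho=\sum_{l,n}a_{l,n}\,\rho^{\,n+3l}\,.
\]
Then $\|a^+\|_\rho\le\rho\|a\|_\rho$ and
$\|a*e\|_\rho\le\rho^{-2}\|a\|_\rho\|e\|_\rho$. An array is
\emph{geometric} if $\|a\|_\rho<\infty$ for some $\rho>0$. It is
\emph{reduced} if $a_{0,n}=0$ for $n\le2$. The following lemma is proved
in Appendix A.

\begin{lemma}\label{rec}
Let $M,K>0$.

\noindent i) If $u_j\ge0$, $u_0<\infty$ and
$u_j\le M\big(K^j+u_{j-1}+\sum_{0<i<j}u_iu_{j-i}\big)$ for $j\ge1$, then
$u_j$ grows at most geometrically.

\noindent ii) Let $a,b$ be reduced and $a\le M(b+a^++a*a)$. Put
$x_l=\sum_na_{l,n}\rho^n$ and $\beta_l=\sum_nb_{l,n}\rho^n$, and suppose
that $\beta_0$ converges for some $\rho>0$. Then, for all $\rho$ below a
threshold depending only on $M$ and $(b_{0,n})_n$,
\[
 x_0\le2M\beta_0\,,\qquad
 x_l\le2M\rho^{-2}\Big(\beta_l+x_{l-1}+\sum_{0<j<l}x_jx_{l-j}\Big)
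 \quad(l\ge1)\,.
\]
If $b$ is geometric, so is $a$.

\noindent iii) Let $a$ be reduced and geometric. There is $\rho_0>0$,
depending only on $M$ and $a$, such that $e\le M(b+e^++a*e)$ implies
$\|e\|_\rho\le2M\|b\|_\rho$ for all $\rho\le\rho_0$.
\end{lemma}

\subsection{Boundedness and convergence}

For an arbitrary sequence $(r_l)$ we define the reduced array
\begin{equation}\label{a}
 a_{l,n}=\sup_{\Lao\ge2}\ \sup_{\frac12\le\La\le\Lao}\
 \frac{n\,|L_l^{\La,\Lao}|_{n,\La}}{\om_{l,n}(\La)}\,.
\end{equation}

\begin{proposition}\label{uv}
There is $\rho_1>0$, independent of $(r_l)$, such that the sums
$x_l=\sum_na_{l,n}\rho_1^n$ are finite, $x_0\lesssim1$, and for $l\ge1$
\begin{equation}\label{x}
 x_l\ \lesssim\ (2l)^{-l}|r_l|+y_l\,,\qquad\mbox{where}\quad
 y_l=x_{l-1}+\sum_{0<j<l}x_jx_{l-j}\,.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{ops} and (\ref{w}) give
\begin{equation}\label{rhs}
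 |DL_{l-1}|_{n,\La}\lesssim\frac{n+2}{n+2l+t}\ a^+_{l,n}\,\om_{l,n}\,,
 \qquad
 \sum_{l_1+l_2=l}|\cB(L_{l_1},L_{l_2})|_{n,\La}
 \lesssim(a*a)_{l,n}\,\om_{l,n}\,.
\end{equation}
We apply Lemma~\ref{int} to $L_l$ with $\eps=0$ and $J=[\frac12,\Lao]$. By
(\ref{rhs}) we have $[\dot L_l]\lesssim(a^++a*a)_{l,n}$. Since the bare
functional lies in $\cR$, we have $[L_l]^{\rm irr}=0$.

Consider a relevant component at $p=0$, of dimension $4-\kappa$ with
$\kappa\ge0$. Then $n\le4$. We integrate from $\La=1$, where its value is
fixed by $r_l$, or by $I$ if $l=0$. The range $[\frac12,1]$ contributes
$\lesssim[\dot L_l]\,\om_{l,n}(\La)$. For $\La\ge1$ the bilinear term is
absent by (\ref{van}), and the linear term contributes
\begin{equation}\label{marg}
 \lesssim\ a^+_{l,n}\int_1^\La(\La')^{\kappa}\,\om_{l-1,n+2}(\La')\,
 \frac{d\La'}{\La'}
 \ \le\ a^+_{l,n}\,\La^\kappa\,\frac{2t}{n+2l+t}\ \om_{l,n}(\La)\,.
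\end{equation}
So the new logarithm is absorbed by the weight. As $\om_{l,n}\ge(2l)^l$,
we obtain
\[
 a\ \lesssim\ b+a^++a*a\,,
\]
where $b_{0,3}=b_{0,4}=1$ and $b_{l,n}=(2l)^{-l}|r_l|$ for $l\ge1$,
$1\le n\le4$. Lemma~\ref{rec}\,ii) concludes the proof.
\end{proof}

\begin{proposition}\label{conv}
There is an array $e$ with finite entries such that, for
$\Lao'\ge\Lao\ge2$ and $\frac12\le\La\le\Lao$,
\begin{equation}\label{diff}
 n\,\big|L_l^{\La,\Lao'}-L_l^{\La,\Lao}\big|_{n,\La}\ \le\
 e_{l,n}\ \frac\La\Lao\ (n+2l+t_0)^l\,.
\end{equation}
If $a$ is geometric, so is $e$.
\end{proposition}

\begin{proof}
Let $e_{l,n}$ be the best constant in (\ref{diff}). The functional
$F=\Lao\,(L^{\La,\Lao'}-L^{\La,\Lao})$ satisfies
\[
 \dot F_l=-DF_{l-1}+\frac12\sum_{l_1+l_2=l}
 \cB\big(L_{l_1}^{\La,\Lao'}+L_{l_1}^{\La,\Lao},F_{l_2}\big)\,.
\]
We use Lemma~\ref{int} with $\eps=1$ and frozen weights. As in
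(\ref{rhs}), $[\dot F_l]\lesssim(e^++a*e)_{l,n}$. At $\La=\Lao$ the
components of dimension $\ge5$ come from $L^{\Lao,\Lao'}$ alone, so they
contribute at most $a_{l,n}/n$.

At $p=0$ the components of dimension 5 are integrated down from $\Lao$. On
$[1,\Lao]$ only the linear term is present, and the length
$\log\Lao=2t_0$ of this range is absorbed as in (\ref{marg}). The range
$[\frac12,1]$ contributes $\lesssim[\dot F_l]$. The components of
dimension $\le4$ vanish at $p=0$, $\La=1$, and we integrate from there.
The bound on the integrand is a positive power of $\La'$, so they too
contribute $\lesssim[\dot F_l]$.

Altogether $e\lesssim a+e^++a*e$. Finiteness follows by induction on
$n+3l$, and the last assertion from Lemma~\ref{rec}\,iii).
\end{proof}

Any given momenta satisfy $|p_i|\le2\La$ for large $\La$. The kernels at
smaller $\La>0$ are obtained from those at large $\La$ by finitely many
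integrations of (\ref{fe}) over compact sets. Since $W$ is arbitrary, the
kernels of
\[
 L^\La=\lim_{\Lao\to\infty}L^{\La,\Lao}
\]
exist for all $\La>0$, as locally uniform limits with all momentum
derivatives. They satisfy (\ref{fe}), (\ref{loc}) and the bounds expressed
by (\ref{a}).

\section{The violation of the Slavnov-Taylor identities}

The link between the FE and the BRS symmetry consists of the relations
\begin{equation}\label{comm}
 DQ-QD=\Delta_{\dot\si_\La}\,,\qquad (Q-\hbar\Delta)^2=0\,,
\end{equation}
which are checked in Appendix B. We measure the violation of the STI at
scale $\La$ by
\begin{equation}\label{A}
 \cA^\La=QL^\La+\tfrac12\{L^\La,L^\La\}_\La-\hbar\,\Delta L^\La
 =\sum_{l\ge0}\hbar^l\cA^\La_l\,.
\end{equation}
With $X=\exp(-L^\La/\hbar)$, the Leibniz rule gives
$(Q-\hbar\Delta)X=-\hbar^{-1}\cA^\La X$. The FE reads $\dot X=-\hbar DX$,
up to a field independent multiple of $X$. By (\ref{comm}), $\cA^\La X$
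solves the same equation and is annihilated by $Q-\hbar\Delta$. Since
$\cA^\La$ is odd, its square vanishes, and we obtain
\begin{align}
 \dot\cA^\La&=-\hbar D\cA^\La+\cB(L^\La,\cA^\La)\,,\label{Afe}\\
 0&=Q\cA^\La+\{L^\La,\cA^\La\}_\La-\hbar\,\Delta\cA^\La\,.\label{Acc}
\end{align}
The exponential serves only for bookkeeping. Once $\dot L$ is replaced by
the right hand side of (\ref{fe}), these are algebraic identities between
connected contractions, valid for any even $L$ with smooth kernels. They
may be derived on a torus. They then pass to infinite volume, because the
loop sums are Riemann sums over compact sets.

\begin{proposition}\label{obs}
Let $l\ge0$, and assume $\cA_j^\La=0$ for all $j<l$ and all $\La>0$.

\noindent i) There is $o_l\in\cR'$ with $\cS o_l=0$ such that
$\cA_l^\La=o_l$ on $U_\La$ for all $\La\ge1$.

\noindent ii) If $o_l=0$, then $\cA_l^\La=0$ for all $\La>0$ and all
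momenta.

\noindent iii) We have $o_0=0$. For $l\ge1$ let $o_l^0$ be the value of
$o_l$ for $r_l=0$. Then
\begin{equation}\label{o}
 o_l=\cS r_l+o_l^0\,,\qquad |o_l^0|\ \lesssim\ (2l)^l\,y_l\,.
\end{equation}
\end{proposition}

\begin{proof}
i) By Lemma~\ref{ops} and (\ref{w}), for $\La\ge1$,
\begin{equation}\label{Ab}
 |\cA_l^\La|_{n,\La}\ \lesssim\ \La\,(a+a^++a*a)_{l,n}\ \om_{l,n}(\La)\,.
\end{equation}
By hypothesis, (\ref{Afe}) reduces at order $l$ to
$\dot\cA_l=\cB(L_0,\cA_l)$. So by (\ref{van}) the restriction of
$\cA_l^{\La'}$ to $U_\La$ does not depend on $\La'\ge\La$. Letting
$\La'\to\infty$ in (\ref{Ab}), we see that the derivatives of
$\cA^\La_{l,\tau}$ of order $\max(0,6-d(\tau))$ vanish on the convex set
$U_\La$. There the kernel is thus a polynomial of degree $\le5-d(\tau)$,
independent of $\La$. These polynomials define $o_l\in\cR'$.

If a bracket is evaluated on $U_\La$ with $\La\ge1$, then $\si_\La=1$ on
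its internal line, and both factors are again evaluated on $U_\La$. So
(\ref{Acc}) at order $l$ and (\ref{loc}) give
$\cS o_l=Qo_l+\{I,o_l\}=0$.

ii) We use induction on $n$. The kernels of $\cB(L_0,\cA_l)$ with $n$ legs
involve only kernels of $\cA_l$ with fewer legs. Hence the kernels of
$\cA_l^\La$ with $n$ legs are independent of $\La$. They vanish, because
every $p$ lies in $U_\La$ for large $\La$.

iii) By (\ref{loc}), $o_0=QI+\frac12\{I,I\}=\frac12\{S,S\}=0$. For
$l\ge1$, (\ref{loc}) shows that $r_l$ enters (\ref{A}) on $U_\La$ at order
$l$ only through $Qr_l+\{I,r_l\}$. Now put $r_l=0$. This does not affect
$y_l$, and (\ref{x}) becomes $x_l\lesssim y_l$. We use (\ref{Ab}) at
$\La=1$ for $n\le5$, where $\om_{l,n}(1)\le(2l+5)^l\lesssim(2l)^l$. The
result is $|o^0_l|\lesssim(2l)^l(x_l+x_0x_l+y_l)\lesssim(2l)^ly_l$.
\end{proof}

\section{Restoration of the Slavnov-Taylor identities with factorial bounds}

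\subsection{Choice of the renormalization conditions}

We use the following theorem of Barnich, Brandt and Henneaux, see [BBH1]
and [BBH2, Section 12.3]. \emph{Consider four-dimensional Yang-Mills
theory with a compact semisimple gauge group, coupled to scalar and spinor
fields in linear representations by a polynomial Lagrangian with the usual
kinetic terms. Let $o$ be an integrated polynomial of ghost number one in
the fields, ghosts, sources and their derivatives, annihilated by the BRS
differential including the sources. Then $o$ is the BRS differential of an
integrated polynomial, plus a linear combination of chiral anomalies
$\int{\rm tr}\,\big[c\ {\rm d}(A\,{\rm d}A+\frac12A^3)\big]$.}

\begin{lemma}\label{coh}
Every $o\in\cR'$ with $\cS o=0$ lies in $\cS\cR$.
\end{lemma}

\begin{proof}
Let $S_4$ be the part of $S$ of dimension 4. It is the action with sources
of the theory in which $v=0$, $V$ is replaced by its quartic part and
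$\cM$ by its linear part. The differential $\cS_4=\{S_4,\cdot\}$ raises
the dimension by exactly 1, whereas $\cS-\cS_4$ does not raise it. Hence
the part $o'$ of $o$ of highest dimension, say $j\le5$, satisfies
$\cS_4o'=0$. By the theorem just quoted, $o'$ is the sum of some $\cS_4r$
and of chiral anomalies. The anomalies are invariant under rotations and
odd under reflections. Averaging over ${\rm Pin}(4)$ removes them and
makes $r$ invariant. We may keep only the part of $r$ of ghost number 0
and dimension $j-1$. Then $r\in\cR$, and $o-\cS r$ is a cocycle of
dimension $<j$. Now iterate.
\end{proof}

We fix a linear map $\Sigma:\cR'\cap\ker\cS\to\cR$ with $\cS\Sigma=1$,
regarded as part of the data of the model. Given any elements $z_l\in\cR$
with
\begin{equation}\label{z}
 \cS z_l=0\,,\qquad |z_l|\le K_0^{\,l}\,l!\qquad(l\ge1)\,,
\end{equation}
for instance $z_l=0$, we define recursively
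\begin{equation}\label{r}
 r_l=z_l-\Sigma\,o_l^0\,.
\end{equation}
The $z_l$ are the finite renormalizations compatible with the symmetry.
The prescription does not depend on $W$.

\begin{proposition}\label{sti}
With the conditions (\ref{r}) we have $\cA^\La=0$ for all $\La>0$, and the
arrays $a$ and $e$ are geometric.
\end{proposition}

\begin{proof}
By Proposition~\ref{obs}, $\cA_0=0$. If $\cA_j=0$ for $j<l$, then $o_l^0$
is a cocycle, so (\ref{r}) is well defined. It gives $o_l=0$ and hence
$\cA_l=0$. From (\ref{o}) and (\ref{z}) we get
$(2l)^{-l}|r_l|\lesssim K_0^l+y_l$. Inserting this in (\ref{x}) yields
\begin{equation}\label{close}
 x_l\ \lesssim\ K_0^{\,l}+x_{l-1}+\sum_{0<j<l}x_jx_{l-j}\,.
\end{equation}
By Lemma~\ref{rec}\,i) the $x_l$ grow at most geometrically. So $a$ is
geometric, and by Proposition~\ref{conv} so is $e$.
\end{proof}

Conversely, by (\ref{o}), every sequence $(r_l)$ with $\cA=0$ has the form
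(\ref{r}) with $\cS z_l=0$. So the growth condition in (\ref{z}) is our
only restriction. The conditions (\ref{r}) are in force from now on.

\subsection{The massless sector}

We have imposed no condition on the mass of the unbroken gauge fields.
None is needed, because the identity $\cA^\La=0$ forces this mass to
vanish as $\La\to0$.

\begin{proposition}\label{ir}
There is a reduced geometric array $\bar a\ge a$ such that
$n|L_l^\La|_{n,\La}\le\bar a_{l,n}\,\om_{l,n}(\La)$ for all $\La>0$.
\end{proposition}

\begin{proof}
Set the heavy variables to zero. On $J=(0,\frac12]$ the restricted
functional still obeys (\ref{fe}) and $\cA^\La=0$, since only light lines
occur and $Q$ respects the two blocks. Let $a'_{l,n}=n[L_l]$ on this
interval, with $\eps=0$. As in (\ref{rhs}), we have
$[\dot L_l]\lesssim(a'^+ +a'*a')_{l,n}$. The values at $\La=\frac12$ are
controlled by $a$.

The components of dimension 4 at $p=0$ are integrated down from
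$\La=\frac12$. By (\ref{van}) only the linear term contributes. The
logarithm is absorbed as in (\ref{marg}), because $t$ now increases as
$\La$ decreases.

The components of dimension $\le3$ and ghost number zero have the field
content $A$, $AA$, $AAA$ or $A^*c$. By invariance under $x\mapsto-x$ they
all vanish at $p=0$, except possibly $L^\La_{l,AA}(0)$ with $w=0$. To
bound this term, consider the kernel with one $A$ and one $c$ in
\begin{equation}\label{QL}
 QL_l=\Delta L_{l-1}-\frac12\sum_{l_1+l_2=l}\{L_{l_1},L_{l_2}\}_\La\,.
\end{equation}
Up to signs, the left hand side is the sum of
$ip_\nu L_{l,A_\mu A_\nu}(p,-p)$ and
$(p^2\de_{\mu\nu}-p_\mu p_\nu)L_{l,A_\nu^*c}(p,-p)$. Its derivative with
respect to $p_\nu$ at $p=0$ is therefore $\pm iL_{l,A_\mu A_\nu}(0)$. This
is a component of dimension 3 of (\ref{QL}). Lemma~\ref{ops}, applied to
the right hand side, gives
\[
 |L^\La_{l,AA}(0)|\ \lesssim\ \La^2\,(a'^+ +a'*a')_{l,2}\ \om_{l,2}(\La)\,.
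\]
Now Lemma~\ref{int} yields $a'\lesssim a+a'^+ +a'*a'$. By
Lemma~\ref{rec}\,ii), $a'$ is geometric, and we take $\bar a=a+a'$.
\end{proof}

The proof also shows that all light one-point functions vanish.

\subsection{Fixed external momenta}

So far the momenta were of order $\La$. Let now $P\ge1$ and $0<\La\le P$.
We distinguish $k$ \emph{hard} legs, with arbitrary labels $\tau$ and
momenta $|p_i|\le2P$, from $n$ \emph{soft} legs, with labels $\tau'$ and
momenta $|q_j|\le2\La$. For $\La<\frac12$ the soft legs are required to be
light. Put
\begin{equation}\label{hard}
 |F|_{k,n,\La}=\Big(\frac\La P\Big)^{5k}\frac1{k!\,n!}\
 \max_{\tau,\tau',\ w\le W}\ \sup_{p,q}\
 \La^{d(\tau')+w-4}\,|\pa^wF_{\tau\tau'}(p,q)|\,.
\end{equation}
For $k=0$ this is (\ref{norm}). A hard leg counts as if it had dimension
5, so that every component with $k\ge1$ is irrelevant. For $k\ge1$ and
$n\ge0$ we define
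\[
 a^{(k)}_{l,n}=\sup\frac{(n+1)\,|L_l^{\La,\Lao}|_{k,n,\La}}
 {\om_{l,k+n}(\La)}\,,\qquad
 e^{(k)}_{l,n}=\sup\ \frac\Lao P\
 \frac{(n+1)\,|L_l^\La-L_l^{\La,\Lao}|_{k,n,\La}}{(k+n+2l+t_0)^l}\,.
\]
Both suprema run over $P\ge1$, $\max(2,P)\le\Lao<\infty$ and
$\frac12\le\La\le P$. The first also includes $\Lao=\infty$ with
$0<\La\le P$. We set $a^{(0)}=\bar a$ and $e^{(0)}=e$.

\begin{proposition}\label{ext}
There are $\rho>0$ and $K_1$ such that
$\|a^{(k)}\|_\rho+\|e^{(k)}\|_\rho\le K_1^k$ for all $k\ge1$.
\end{proposition}

\begin{proof}
We count contracted legs as soft. The proof of Lemma~\ref{ops} then
applies to (\ref{hard}) with the same constants. The bilinear bound
acquires a sum over the number $j$ of hard legs on the first factor. The
number $\binom kj$ of such distributions is cancelled by the factorials in
(\ref{hard}).

We integrate each component down from $\La=P$, as in Lemma~\ref{int}. The
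exponent is now $\kappa=5k+d(\tau')+w-4\ge n+1$, so the integral gains a
factor $\lesssim(n+1)^{-1}$. At $\La=P$ we have
$|F|_{k,n,P}\le2^{k+n}|F|_{k+n,P}$, which is bounded by (\ref{a}) and
(\ref{diff}) respectively. Therefore, with constants independent of $k$,
\begin{align*}
 a^{(k)}_{l,n}&\ \lesssim\ 2^{k+n}a_{l,k+n}
 +\Big(a^{(k)+}+\sum_{j=0}^ka^{(j)}*a^{(k-j)}\Big)_{l,n}\,,\\
 e^{(k)}_{l,n}&\ \lesssim\ 2^{k+n}e_{l,k+n}
 +\Big(e^{(k)+}+\sum_{j=0}^ka^{(j)}*e^{(k-j)}\Big)_{l,n}\,.
\end{align*}
The first inequality is linear in $a^{(k)}$, and the second is linear in
$e^{(k)}$. In both the coefficient is $\bar a$, whatever $k$ is. So
Lemma~\ref{rec}\,iii) applies with one $\rho$ for all $k$. We take $\rho$
so small that also $\|a\|_{2\rho}$ and $\|e\|_{2\rho}$ are finite. For
$u_k=\|a^{(k)}\|_\rho$ and $u'_k=\|e^{(k)}\|_\rho$ we obtain
\[
 u_k\lesssim\rho^{-k}\|a\|_{2\rho}+\rho^{-2}\sum_{0<j<k}u_ju_{k-j}\,,
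 \qquad
 u'_k\lesssim\rho^{-k}\|e\|_{2\rho}+\rho^{-2}\sum_{0<j\le k}u_ju'_{k-j}\,.
\]
Now apply Lemma~\ref{rec}\,i), first to $u_k$ and then to $u_k+u'_k$.
\end{proof}

\subsection{Removal of the infrared cutoff}

For momenta $p=(p_1,\dots,p_k)$ of sum zero, let $\eta(p)$ be the minimum
of 1 and of the numbers $|\sum_{i\in Y}p_i|$, where $Y$ runs over the
nonempty proper subsets of $\{1,\dots,k\}$. We call $p$
\emph{nonexceptional} if $\eta(p)>0$.

\begin{theorem}\label{main}
Consider any model of Section 2 satisfying (\ref{hyp}), with the
renormalization conditions (\ref{z}), (\ref{r}). For every $W\ge5$ there
are constants $K$ and $C_k$ such that the following holds for all $l\ge0$,
$k\ge1$, $w\le W$, $P\ge1$, all field and source labels
$\tau=(\tau_1,\dots,\tau_k)$, and all momenta with $|p_i|\le P$.

\noindent i) At nonexceptional momenta the limits
$\cL_{l,\tau}=\lim_{\La\to0}\lim_{\Lao\to\infty}L^{\La,\Lao}_{l,\tau}$
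exist and are smooth, and
\begin{equation}\label{B1}
 |\pa^w\cL_{l,\tau}(p)|\ \le\ C_k\,P^{5k}\,\eta(p)^{-5k-w}\ K^l\,l!\,.
\end{equation}

\noindent ii) At these momenta the Slavnov-Taylor identities $Q\cL=0$ and
the antighost equation (\ref{age}) hold.

\noindent iii) If $\fg_0=0$, the limits exist in either order, and the
identities hold, at all momenta. Moreover, for $\Lao\ge\max(2,P)$,
\begin{align}
 |\pa^w\cL_{l,\tau}(p)|+|\pa^wL^{0,\Lao}_{l,\tau}(p)|
 &\ \le\ k!\ l!\ K^{k+l}P^{5k}\,,\label{B2}\\
 |\pa^w\cL_{l,\tau}(p)-\pa^wL^{0,\Lao}_{l,\tau}(p)|
 &\ \le\ k!\ K^{k+l}P^{5k+1}\
 \frac{(k+2l+\frac12\log\Lao)^l}{\Lao}\,.\label{B3}
\end{align}
\end{theorem}

\begin{proof}
The antighost equation holds by construction. We shall use
\begin{equation}\label{fac}
 (k+2l+t)^l\ \le\ l!\ \exp(k+2l+t)\,.
\end{equation}
We begin with iii). Here $\si_\La=0$ for $\La\le\frac12$. So the flow
stops at $\La=\frac12$, and $Q\cL=\cA^{1/2}=0$. The bounds follow from
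Proposition~\ref{ext} with $n=0$, $\La=\frac12$, and from (\ref{fac}).

For i), fix $k$, $\tau$, a nonexceptional $p$ and a derivative $\pa^w$
which involves only the $p_i$. For $0<\La\le\frac12$ and $n\ge0$ put
\[
 |F|^p_{n,\La}=\frac1{n!}\ \max_{\tau'}\ \sup_q\
 \La^{d(\tau')}\,|\pa^wF_{\tau\tau'}(p,q)|\,,
\]
where the $n$ soft legs are light, $|q_j|\le2\La$ and $\sum_jq_j=0$. For
$n\ge1$ let
\[
 g_{l,n}=\sup_{0<\La\le\frac12}\
 \frac{n\,|L_l^\La|^p_{n,\La}}{\La^{1/2}\,\om_{l,k+n}(\La)}\,.
\]
The FE contains three kinds of terms. As in (\ref{rhs}), the linear term
contributes $\lesssim\La^{1/2}\om_{l,k+n}\,g^+_{l,n}$ to
$|\dot L_l|^p_{n,\La}$.

Next take the bilinear terms in which all hard legs lie on one factor. The
soft momenta of this factor, including the contracted one, again sum to
zero, and $\pa^w$ acts on this factor only. By Proposition~\ref{ir} these
terms contribute $\lesssim\La^{1/2}\om_{l,k+n}\,(\bar a*g)_{l,n}$.

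In the remaining terms both factors carry hard legs. By (\ref{hard}) they
contribute
\[
 \lesssim\ k!\ \La^{4-w}\,(P/\La)^{5k}\ \om_{l,k+n}
 \sum_{0<j<k}\big(a^{(j)}*a^{(k-j)}\big)_{l,n}\,.
\]
By momentum conservation they vanish unless $\eta(p)\le2(n+1)\La$. So we
may multiply this bound by $(2(n+1)\La/\eta(p))^{5k+w}$, which leaves the
power $\La^4\le\La^{1/2}$. With
\[
 b_{l,n}=k!\,P^{5k}\Big(\frac{2(n+1)}{\eta(p)}\Big)^{5k+w}
 \Big(a^{(k)}+\sum_{0<j<k}a^{(j)}*a^{(k-j)}\Big)_{l,n}
\]
we have thus shown, for all $n\ge0$,
\begin{equation}\label{last}
 |\dot L_l^\La|^p_{n,\La}\ \lesssim\
 \La^{1/2}\,\om_{l,k+n}(\La)\ (b+g^++\bar a*g)_{l,n}\,.
\end{equation}

For $n\ge1$ we integrate down from $\La=\frac12$, where the term $a^{(k)}$
in $b$ controls the boundary value. The exponent is
$\kappa=d(\tau')-\frac12\ge n-\frac12$, so the integral gains
$(\kappa-\frac14)^{-1}\le4/n$. Hence $g\lesssim b+g^++\bar a*g$, with a
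constant independent of $k$ and $p$. Choose $\rho'\le\rho/2$, with $\rho$
from Proposition~\ref{ext}, so small that Lemma~\ref{rec}\,iii) applies.
This choice is independent of $k$ and $p$. Since $(n+1)^{5k+w}2^{-n}$ is
bounded in $n$, we get
\[
 \|g\|_{\rho'}+\|b+g^++\bar a*g\|_{\rho'}\ \le\
 C'_k\,P^{5k}\,\eta(p)^{-5k-w}\,.
\]
Now use (\ref{last}) with $n=0$. By (\ref{w}) we have
$\om_{l,k}(\La)\le\La^{-1/4}\om_{l,k}(\frac12)$, and so
\[
 |\pa^w\dot L^\La_{l,\tau}(p)|\ \lesssim\ \La^{1/4}\
 C'_k\,P^{5k}\,\eta(p)^{-5k-w}\,(\rho')^{-3l}\ \om_{l,k}(\tfrac12)\,.
\]
This is integrable against $d\La/\La$ on $(0,\frac12]$, locally uniformly
in $p$. Together with Proposition~\ref{ext} at $\La=\frac12$ and with
(\ref{fac}), it proves convergence and (\ref{B1}). Smoothness follows
because $W$ is arbitrary.

For ii), evaluate (\ref{QL}) at nonexceptional $p$, with arbitrary labels
and $2\La<\eta(p)$. In the bracket, either the internal momentum lies
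outside the support of $\si_\La$, or one factor is a light one-point
function. So the bracket vanishes. The kernel of $\Delta L_{l-1}$ is
$\lesssim\La^4\La^{-3}\La^{1/2}g_{l-1,2}\,\om_{l-1,k+2}(\La)$, with $g$
taken for $w=0$, and this tends to zero. The kernel of $QL_l$ is a finite
combination, with polynomial coefficients, of kernels of $L_l$ at the same
momenta. Letting $\La\to0$ gives $Q\cL_l=0$.
\end{proof}

For comparison with [KM], drop the fermions, put $\vp^*=f^\top\bar c$ and
$c^*=0$, and use (\ref{gf}) and (\ref{age}). Then $Q\cL=0$ becomes
\[
 \lb Rc,\de_\vp\cL\rb-\alpha^{-1}\lb f\vp,\de_{\bar c}\cL\rb
 +\lb\vp,C^{-1}\de_{\vp^*}\cL\rb+\lb\bar c,N\de_{c^*}\cL\rb=0\,.
\]
This is the STI for the CAS of [KM, Section 4] with vanishing violation.
There the linear part $Rc$ of the BRS variation is counted as part of the
insertion.

By (\ref{B1}), \emph{the Borel transforms
$\sum_l\cL_{l,\tau}(p)\,\zeta^l/l!$ of all Schwinger functions are
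holomorphic in the same disc $|\zeta|<1/K$}. If $\fg_0=0$, then by
(\ref{B3}) and (\ref{fac}) the Borel transforms of the regularized theory
converge to them at the rate $\Lao^{-1/2}$, uniformly for
$|\zeta|\le1/(8K)$. We close with two complements.

\medskip\noindent
\emph{Conditions at $\La=0$.} Let $\fg_0=0$, and let $\ell(\cL_l)$ be a
fixed finite list of Taylor coefficients of kernels of $\cL_l$ at zero
momentum, of order $\le W$. Adding $z$ to $z_l$ changes $L_l^\La$ by the
solution of $\dot F=\cB(L_0,F)$ which equals $z$ on $U_\La$ for $\La\ge1$.
So it changes $\ell(\cL_l)$ by $\Theta z$, where the linear map $\Theta$
on $\cR\cap\ker\cS$ does not depend on $l$. If $\Theta$ is onto, we may
prescribe $\ell(\cL_l)=\lambda_l$ for $l\ge1$, with any
$|\lambda_l|\le K_0^l\,l!\,$. Indeed, for $z_l=0$ we have
$x_l\lesssim y_l$, and hence $|\ell(\cL_l)|\le{\rm const}\,(2l)^ly_l$. So
$z_l$ can be chosen with
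$|z_l|\le{\rm const}\,(|\lambda_l|+(2l)^ly_l)$, and (\ref{close}) remains
valid. This in turn implies (\ref{z}) with a new $K_0$, and the theorem
applies.

\medskip\noindent
\emph{Massless quarks.} Parts i) and ii) remain true if we add Dirac
fields with neither mass nor Yukawa coupling. We count these fields and
their sources as light. We enlarge ${\rm Pin}(4)$ by their rigid vector
and axial phase rotations, which leave $S$ and (\ref{lap}) invariant. The
enlarged group is compact, so Lemma~\ref{coh} still holds by averaging.
The only new components of dimension $\le3$ in Proposition~\ref{ir} are
fermion bilinears without derivative at $p=0$, and the enlarged symmetry
forbids them. The rest of the proof is unchanged.

\subsection*{Appendix A}

We prove Lemma~\ref{rec}.

i) By induction, the $u_j$ with $j\ge1$ are bounded by the Taylor
coefficients of the solution $u(\zeta)$, $u(0)=0$, of
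\[
 u=M\Big(\frac{K\zeta}{1-K\zeta}+\zeta\,(u_0+u)+u^2\Big)\,.
\]
This solution is analytic near $\zeta=0$ by the implicit function theorem.

ii) Since $\beta_0=O(\rho^3)$, we have $8M^2\beta_0\le\rho^2\le1$ for small
$\rho$. Let $x_l^\nu$ be the partial sum of $x_l$ over $n\le\nu$. If one
factor in $(a*a)_{l,n}$ has loop order zero, it has at least three legs,
so the other factor has at most $n-1$ legs. Hence
\[
 x_0^\nu\le M\beta_0+M\rho^{-2}(x_0^{\nu-1})^2\,,
\]
and induction on $\nu$ gives $x_0\le2M\beta_0$. In particular
$2M\rho^{-2}x_0\le\frac12$. For $l\ge1$ the same observation gives
\[
 x_l^\nu\le M\rho^{-2}\Big(\beta_l+x_{l-1}+\sum_{0<j<l}x_jx_{l-j}\Big)
 +\frac12\,x_l^{\nu-1}\,,
\]
and the bound on $x_l$ follows by induction on $\nu$. If $b$ is geometric,
then for small $\rho$ the $\beta_l$ grow at most geometrically. By i) so
do the $x_l$.

iii) Since $\|a\|_\rho=O(\rho^3)$, we can choose $\rho_0$ such that
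$M(\rho+\rho^{-2}\|a\|_\rho)\le\frac12$ for $\rho\le\rho_0$. The entries
of $e$ occurring in $(e^++a*e)_{l,n}$ have a smaller value of $n+3l$. So
the partial sums $s_\nu$ of $\|e\|_\rho$ over $n+3l\le\nu$ satisfy
$s_\nu\le M\|b\|_\rho+\frac12s_{\nu-1}$, with $s_{-1}=0$. This proves the
claim.

\subsection*{Appendix B}

We prove (\ref{comm}). From $HR=0$ and $fR=-N$ we get
$C^{-1}R=-\alpha^{-1}f^\top N$. Hence, for $p\ne0$,
\begin{equation}\label{hom}
 CH=1+RN^{-1}f\,,\qquad N^{-1}fR=-1\,.
\end{equation}
The derivation $Q$ annihilates $c,\psi,\bar\psi$, and
\[
 Q\vp=Rc\,,\quad Q\vp^*=H\vp\,,\quad Qc^*=-R^\top\vp^*\,,\quad
 Q\psi^*=-\tilde N^\top\bar\psi\,,\quad Q\bar\psi^*=\tilde N\psi\,.
\]
Writing $[\cdot,\cdot]$ for the graded commutator, we deduce
\begin{gather*}
 [\de_\vp,Q]=H\de_{\vp^*}\,,\qquad [\de_c,Q]=R^\top\de_\vp\,,\qquad
 [\de_{\vp^*},Q]=-R\,\de_{c^*}\,,\\
 [\de_\psi,Q]=\tilde N^\top\de_{\bar\psi^*}\,,\qquad
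 [\de_{\bar\psi},Q]=-\tilde N\de_{\psi^*}\,.
\end{gather*}
For odd $\de,\de'$ one has $[\de\de',Q]=\de[\de',Q]-[\de,Q]\de'$. By
(\ref{hom}), the commutators of the three terms of $D_\chi$ with $Q$ are
therefore
\begin{gather*}
 \lb\de_\vp,\chi\de_{\vp^*}\rb+\lb\de_\vp,\chi RN^{-1}f\de_{\vp^*}\rb\,,
 \qquad
 \lb\de_c,\chi\de_{c^*}\rb-\lb\de_\vp,\chi RN^{-1}f\de_{\vp^*}\rb\,,\\
 \lb\de_\psi,\chi\de_{\psi^*}\rb+\lb\de_{\bar\psi},\chi\de_{\bar\psi^*}\rb\,.
\end{gather*}
Their sum is $\Delta_\chi$, which is the first relation. Together with
$Q^2=0$ it implies $Q\Delta_\chi+\Delta_\chi Q=0$. This identity holds for
each momentum $p\ne0$ of the contracted line separately, and by continuity
also for $p=0$. Finally $\Delta_\chi^2=0$, because $\Delta_\chi$ is odd
and has constant coefficients. The second relation follows.

\bigskip\noindent
{\bf References}

\begin{itemize}
\item[{[B]}] C. Becchi, On the construction of renormalized gauge theories
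using renormalization group techniques, arXiv:hep-th/9607188.
\item[{[BBH1]}] G. Barnich, F. Brandt, M. Henneaux, Local BRST cohomology
in the antifield formalism: II. Application to Yang-Mills theory, Commun.
Math. Phys. {\bf 174}, 93--116 (1995), arXiv:hep-th/9405194.
\item[{[BBH2]}] G. Barnich, F. Brandt, M. Henneaux, Local BRST cohomology
in gauge theories, Phys. Rep. {\bf 338}, 439--569 (2000),
arXiv:hep-th/0002245.
\item[{[BRS]}] C. Becchi, A. Rouet, R. Stora, Renormalization of gauge
theories, Ann. Phys. (N.Y.) {\bf 98}, 287--321 (1976).
\item[{[BV]}] I.A. Batalin, G.A. Vilkovisky, Gauge algebra and
quantization, Phys. Lett. {\bf B102}, 27--31 (1981).
\item[{[C]}] K. Costello, \emph{Renormalization and Effective Field
Theory}, AMS, Providence 2011.
\item[{[CPR]}] C. de Calan, D. Petritis, V. Rivasseau, Local existence of
the Borel transform in Euclidean massless $\Phi^4_4$, Commun. Math. Phys.
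{\bf 101}, 559--577 (1985).
\item[{[CR]}] C. de Calan, V. Rivasseau, Local existence of the Borel
transform in Euclidean $\Phi^4_4$, Commun. Math. Phys. {\bf 82}, 69--100
(1981).
\item[{[EGK]}] A.N. Efremov, R. Guida, Ch. Kopper, Renormalization of
SU(2) Yang-Mills theory with flow equations, J. Math. Phys. {\bf 58},
093503 (2017), arXiv:1704.06799.
\item[{[FHH]}] M.B. Fr\"ob, J. Holland, S. Hollands, All-order bounds for
correlation functions of gauge-invariant operators in Yang-Mills theory,
J. Math. Phys. {\bf 57}, 122301 (2016), arXiv:1511.09425.
\item[{[FHRW]}] J.S. Feldman, T.R. Hurd, L. Rosen, J.D. Wright,
\emph{QED: A Proof of Renormalizability}, Lecture Notes in Physics
{\bf 312}, Springer 1988.
\item[{[IIM]}] Y. Igarashi, K. Itoh, T.R. Morris, BRST in the exact RG,
arXiv:1904.08231.
\item[{[Ke]}] G. Keller, Local Borel summability of Euclidean $\Phi^4_4$:
a simple proof via differential flow equations, Commun. Math. Phys.
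{\bf 161}, 311--323 (1994).
\item[{[KKS]}] G. Keller, Ch. Kopper, M. Salmhofer, Perturbative
renormalization and effective Lagrangians in $\Phi^4_4$, Helv. Phys. Acta
{\bf 65}, 32--52 (1992).
\item[{[KM]}] Ch. Kopper, V.F. M\"uller, Renormalization of spontaneously
broken SU(2) Yang-Mills theory with flow equations, Rev. Math. Phys.
{\bf 21}, 781--820 (2009), arXiv:0902.2486.
\item[{[Ko]}] Ch. Kopper, On the local Borel transform of perturbation
theory, Commun. Math. Phys. {\bf 295}, 669--699 (2010), arXiv:0902.2483.
\item[{[M]}] V.F. M\"uller, Perturbative renormalization by flow
equations, Rev. Math. Phys. {\bf 15}, 491--558 (2003).
\item[{[P]}] J. Polchinski, Renormalization and effective Lagrangians,
Nucl. Phys. {\bf B231}, 269--295 (1984).
\item[{[tH]}] G. 't Hooft, Can we make sense out of ``Quantum
Chromodynamics''?, in: \emph{The Whys of Subnuclear Physics} (Erice 1977),
Plenum, New York 1979.
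\item[{[Z]}] J. Zinn-Justin, Renormalization of gauge theories, in:
\emph{Trends in Elementary Particle Theory}, Lecture Notes in Physics
{\bf 37}, Springer 1975.
\end{itemize}

\end{document}
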